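# Exact Time-Evolving Statistics of Orbits in Thin Chaotic Layers of Conservative Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the distribution of the sum of $N$ iterates in the chaotic layer of the perturbed McMillan map, for initial conditions spread uniformly over a small square at the saddle, as the saddle exponent $\lambda$ tends to zero. The sums first pass through an explicit sequence of discrete laws. They then reach a quasi-stationary state (QSS), which lasts at least throughout $\lambda^{-2}\ll N\ll\lambda^{-12/5}$, counted from the departure from the saddle. In this state the normalized sums converge, with all their moments, to the law with density
$$P(s)=\frac1\pi\left[\frac1{\sqrt{|s|(2-|s|)}}-\frac1{\sqrt{4-s^2}}\right],\qquad 0<|s|<2 .$$
This law is at a positive distance from all $q$-Gaussians, exponentials and Gaussians, and from their superpositions. The same law governs the sums of momenta in the chaotic layer of the standard map.

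## I. Introduction

When the separatrices of an area-preserving map split, a chaotic layer forms around them. If they had the shape of a figure eight, an orbit in the layer repeatedly approaches the saddle and leaves it along one loop or the other. These choices are strongly correlated, so sums of iterates need not obey the Central Limit Theorem (CLT).

Ruiz, Bountis and Tsallis [1] computed the probability density functions (pdfs) of such sums for the perturbed McMillan map. For thin layers with small Lyapunov exponents they reported long-lived QSS that are well fitted by $q$-Gaussians. In other cases they saw a passage through an exponential shape toward a Gaussian. Their evidence is numerical. Our purpose is to prove that a QSS exists in the limit of thin layers and weak chaos, and to find its pdf exactly, for their map, their observable and their type of initial ensemble.

Similar numerical findings were later reported for the standard map [2]. The rigorous results known to us concern other situations. Bountis, Veerman and Vivaldi [3] obtained a Cauchy law for the integrable standard map, and noted that the perturbed case was beyond rigorous analysis. At the strongly chaotic extreme, Blumenthal, De Simoi and Zhang [4] proved a Gaussian CLT for $o(K^{1/4})$ iterates as the parameter $K\to\infty$. Near separatrices, stochastic behavior has been studied for special orbits lying on invariant laminations [5, 6]. We know of no earlier limit law for the sums generated by a Lebesgue ensemble in a thin chaotic layer of either map.

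We show that the energy of an orbit performs a random walk, whose sign decides whether the orbit stays on one loop or alternates between the two. Several ingredients come from earlier work. The separatrix, or whisker, map and its heuristic description as a diffusion are due to Zaslavsky, Filonenko, Chirikov and Shepelyansky [7, 8]; see [9] for its rigorous theory. We use the uniform normal form and the Fourier argument of Fontich and Simó [10], and the splitting asymptotics of [11, 12]. Our cutting of curves is a version of Dolgopyat's standard pairs, as used in [4]. The limit belongs to the generalized arcsine laws of Lamperti [13] and of Barlow, Pitman and Yor [14], which also arise in infinite ergodic theory [15]. What is new is the proof that such a law governs these analytic conservative maps, with no added noise and no assumption of random phases.

Section II introduces the maps and states the result. Section III reduces the dynamics to a random walk, Section IV derives the statistics of the sums, and Section V contains our conclusions.

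## II. Two-dimensional area-preserving maps

We consider maps of the form $x_{n+1}=y_n$, $y_{n+1}=-x_n+G(y_n)$, with $G$ odd and a saddle at the origin with eigenvalues $e^{\pm\lambda}$. As in [1], the initial point $(x_0,y_0)$ is uniform in a square $(0,\delta)^2$. Brackets denote averages, and a sum $S_N$ is normalized as
$$s_N=\frac{S_N-\langle S_N\rangle}{\sigma_N},\qquad \sigma_N^2=\langle S_N^2\rangle-\langle S_N\rangle^2 .$$

The unstable and stable curves have natural parametrizations $z^u(t)$ and $z^s(t)$, analytic near the saddle in $e^t$ and $e^{-t}$ respectively, on which the map acts by $t\mapsto t+\lambda$. The Lazutkin invariant of a homoclinic orbit is $\omega=\det(\dot z^u,\dot z^s)$, evaluated at any of its points. We need only one fact about the splitting: there is a primary (single-loop) homoclinic orbit with
$$\ln|\omega|=-\frac{\pi^2}{\lambda}+O\!\left(\ln\frac1\lambda\right)\qquad(\lambda\to0). \tag{1}$$

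### A. The McMillan map

Here
$$G(y)=\frac{2\mu y}{1+y^2}+\epsilon y,\qquad 2\mu+\epsilon=2\cosh\lambda,\qquad S_N=\sum_{i=0}^Nx_i,\qquad A=\frac{\pi}{\sqrt\mu}.$$
We keep $\epsilon<2$ fixed and let $\lambda\to0$. The constant $A$ will be the contribution of one loop to the sum.

Martín, Sauzin and Seara [12] treat the maps with $G(y)=2y\cosh\lambda/(1+y^2)+\epsilon V'(y)$, where $V=\sum_{k\ge2}V_ky^{2k}$ is analytic near $0$. For $\epsilon$ in a neighborhood of $0$ independent of $\lambda$, they prove that the primary homoclinic point on the diagonal has, up to a factor with a nonzero limit,
$$\omega=\epsilon\,\lambda^{-2}e^{-\pi^2/\lambda}\,[\Theta(\epsilon)+o(1)].$$
Here $\Theta$ is analytic, $\Theta(0)=4\pi^2\hat V(2\pi)$, and $\hat V(z)=\sum V_kz^{2k-1}/(2k-1)!$.

Our map has $V=\frac12[y^2-\ln(1+y^2)]$. Thus $\hat V(z)=(\cos z-1+z^2/2)/z$ and $\hat V(2\pi)=\pi$. Hence (1) holds for every sufficiently small fixed $\epsilon\ne0$.

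### B. The standard map

Here $(x,y)$ is identified with $(x+2\pi,y+2\pi)$, and we sum the momenta:
$$G(y)=2y+K\sin y,\qquad K=2\cosh\lambda-2,\qquad S_N=\sum_{i=0}^N(y_i-x_i),\qquad A=2\pi .$$
Gelfreich [11] proved that $|\omega|\sim4\pi\omega_0\lambda^{-2}e^{-\pi^2/\lambda}$, where $\omega_0=1118.8\ldots$ is Lazutkin's constant. Hence (1) holds.

### C. Time-evolving statistics

Let $U_0,U_1,\dots$ be independent uniform angles, and let $\chi_0=\pm1$ be an independent fair sign. Put
$$R_k=\sum_{j<k}\sin U_j,\qquad \chi_k=\chi_{k-1}\operatorname{sgn}R_k,\qquad M_n=\sum_{k<n}\chi_k .$$
We measure time by
$$\tau=\tau(N)=\frac{\lambda^2N-\lambda\ln(1/\delta)}{\pi^2}.$$
The subtracted term accounts for the initial escape from the saddle.

**Theorem.** *Consider the standard map, or the McMillan map with any fixed $\epsilon<2$ for which (1) holds, in particular any small $\epsilon\neq0$. Let $\lambda\to0$, with $0<\delta\le e^{-5/\lambda}$.*

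*(a) If $\tau\to\tau_0\in(n-1,n)$ for an integer $n\ge1$, then $S_N/A$ converges in distribution to $M_n$.*

*(b) If $\tau\to\infty$ and $\tau\lambda^{2/5}\to0$, then $\sigma_N\sim A\tau/2$, and $s_N$ converges in distribution to the law with density*
$$P(s)=\frac1\pi\left[\frac1{\sqrt{|s|(2-|s|)}}-\frac1{\sqrt{4-s^2}}\right],\qquad 0<|s|<2 . \tag{2}$$

*In both cases all moments converge.*

The shape (2) is the same throughout a range of $\tau$ whose endpoints have unbounded ratio. This is the sense in which it is a QSS.

**Corollary.** *In case (b), for all small $\lambda$, the Kolmogorov distance between the law of $s_N$ and any law whose density is a nonincreasing function of $|s|$ exceeds $0.008$. This includes every normalizable $q$-Gaussian $P(0)[1+\beta(q-1)s^2]_+^{1/(1-q)}$ with $\beta>0$, the centered exponential and Gaussian laws, and all their mixtures.*

## III. Phase space dynamics in the chaotic layer

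We write $L=2\pi/\lambda$. All estimates are for small $\lambda$. Constants $C$ and the symbols $O(\cdot)$, $o(\cdot)$ are uniform in $\delta$, $N$ and the initial point.

Put $\xi=\sqrt\mu\,x/\lambda$ for the McMillan map and $\xi=x$ for the standard map, and let $p_n=(\xi_{n+1}-\xi_n)/\lambda$. This rescaling preserves (1). Both maps become
$$F(\xi,p)=\big(\xi+\lambda p,\;p+\lambda f_\lambda(\xi+\lambda p)\big),$$
where $f_\lambda=f_0+O(\lambda^2)$ on compact subsets of $\mathbb C$. The map $F$ is odd, and $F^*(p\,d\xi)-p\,d\xi$ is exact.

The limiting equation $\ddot\xi=f_0(\xi)$ has homoclinic loops $\pm\Gamma(t)$, where $\Gamma=(\xi_*,\dot\xi_*)$ is analytic for $|\operatorname{Im}t|<\pi/2$:

| | $f_0(\xi)$ | $\xi_*(t)$ | observable $h$ |
|---|---|---|---|
| McMillan | $\xi-2\xi^3$ | $\operatorname{sech}t$ | $\xi/\pi$ |
| standard | $\sin\xi$ | $4\arctan e^t$ | $p/2\pi$ |

In both cases $h$ is odd, and
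$$S_N=A\lambda\sum_{i=0}^Nh(\xi_i,p_i),\qquad \int_{-\infty}^\infty h(\Gamma(t))\,dt=1 .$$

### A. Coordinates near the separatrices

The eigenvectors at the saddle are $e_\pm=(1,(e^{\pm\lambda}-1)/\lambda)$. We use Moser's normal form [16], in the version of [10, Sec. 3] that is uniform for analytic area-preserving families close to the identity. It gives uniformly bounded real-analytic changes of variables $\mathcal C=\mathcal C_\lambda$, on a complex neighborhood of $0$ independent of $\lambda$, such that
$$\mathcal C^{-1}F\mathcal C(u,v)=\big(ue^{\lambda\Omega(I)},\,ve^{-\lambda\Omega(I)}\big),\qquad I=uv,\quad\Omega(0)=1. \tag{3}$$
We take the linear part of $\mathcal C$ to be $2ue_++2ve_-$ for the McMillan map and $4ue_+-4ve_-$ for the standard map. On a smaller fixed neighborhood $\mathcal C^{-1}$ is uniformly bounded, and so is $\Omega$, because $F=\mathrm{id}+O(\lambda)$.

The map $\mathcal C$ is odd. Indeed, the involution $\iota=\mathcal C^{-1}\circ(-\mathcal C)$ commutes with (3). It therefore contains only the resonant monomials $uI^k$, $vI^k$, and is odd. Then $-\iota$ is an involution tangent to the identity, so it is the identity.

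By Montel's theorem the family $\mathcal C_\lambda$ is precompact. On each axis, any limit parametrizes a solution of the limiting equation with prescribed asymptotics at the saddle. Hence
$$\mathcal C(e^t,0)\to\Gamma(t),\qquad \mathcal C(0,e^{-t})\to\Gamma(t) \tag{4}$$
for large negative and large positive $\operatorname{Re}t$, respectively.

The Jacobian of $\mathcal C$ is invariant under (3), so it is a function $\mathcal J(I)$. Define the energy $H=\int_0^I\mathcal J\Omega/\mathcal J(0)=I+O(I^2)$, and the charts
$$\Phi^u(t,H)=\mathcal C(e^{\Omega t},Ie^{-\Omega t}),\qquad \Phi^s(t,H)=\mathcal C(Ie^{\Omega t},e^{-\Omega t}).$$
In both charts, $F$ is the shift $t\mapsto t+\lambda$ and the area form is $\mathcal J(0)\,dt\wedge dH$.

Fix a large $T$. By iterating $F$ a number $O(1/\lambda)$ of times, extend $\Phi^u$ from $\operatorname{Re}t\approx-T$ to $|\operatorname{Re}t|<T+2$, $|\operatorname{Im}t|<1.55$. By (4) and Gronwall's inequality,
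$$\Phi^u(t,H)=\Gamma(t)+o(1)+O(|H|) \tag{5}$$
there, for $H$ in a small fixed complex disc. For $|\operatorname{Re}t-T|<1$, the point $\mathcal C^{-1}\Phi^u$ is thus close to $(0,e^{-t})$, and we may write
$$\Phi^u(t,H)=\Phi^s\big(t+a(t,H),\,H+b(t,H)\big).$$

The functions $a$ and $b$ are analytic, uniformly bounded and $\lambda$-periodic in $t$. Shifting the contour to $\operatorname{Im}t=\pm3/2$ bounds their Fourier coefficients:
$$|a_k(H)|+|b_k(H)|\le CE^{|k|},\qquad E=e^{-3\pi/\lambda}.$$
Put $\alpha=2|b_1(0)|=O(E)$. For real $t$, real $H=O(LE)$ and a suitable phase $\theta_*$, Cauchy's estimates in $H$ give
$$\begin{aligned}
a&=a_0(0)+O(LE),& \partial_ta&=O(LE),\\
b&=b_0(H)+\alpha\sin(Lt+\theta_*)+O(LE^2),\quad& \partial_tb(t,0)&=L\alpha\cos(Lt+\theta_*)+O(LE^2).
\end{aligned}\tag{6}$$

We next bound the mean $b_0$. By area preservation, the flux
$$\int_0^\lambda(H+b)(1+\partial_ta)\,dt-\lambda H$$
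does not depend on $H$. Let $z$ be a primary homoclinic point in the chart $\Phi^s$. Let $\ell$ be the closed curve that runs from the saddle to $z$ along the unstable curve and returns along the stable one. At $H=0$ the flux is proportional to the signed area between the two arcs from $z$ to $Fz$. This area is $\oint_{F\ell}p\,d\xi-\oint_\ell p\,d\xi=0$. Therefore
$$b_0(H)=-\frac1\lambda\int_0^\lambda(b-b_0)\,\partial_ta\,dt=O(LE^2). \tag{7}$$

At $z$ we have $b=0$ and $|\partial_tb|=|\omega/\mathcal J(0)|$. By (6) and (7), $\alpha=|\omega/\mathcal J(0)|/L+O(LE^2)$. Since $6\pi>\pi^2$, (1) gives
$$\ln\alpha=-\pi^2/\lambda+O(\ln L). \tag{8}$$

### B. One loop

Call $\zeta\,\Phi^u(t,H)$ a *gate point* if $\zeta=\pm1$ and $-T\le t<-T+\lambda$. The sign $\zeta$ says which loop the orbit is about to follow. The other two coordinates of the gate point are
$$\theta=Lt+\theta_*\pmod{2\pi},\qquad w=H/\alpha .$$
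Put $m_T=\int_{-\infty}^{-T}h(\Gamma)\,dt$.

**Lemma 1.** *An orbit leaving a gate point $(\zeta,\theta,w)$ with $|w|\le L$ returns near the saddle with scaled energy*
$$w'=w+\sin\theta+O(e^{-8/\lambda}). \tag{9}$$
*If $w'=0$, it converges to the saddle. Otherwise it reaches the next gate point $(\zeta',\theta',w')$ after $\nu$ iterates, where, for a constant $c=c(\lambda)$,*
$$\zeta'=\zeta\operatorname{sgn}w',\qquad \theta'=\theta+L\ln|w'|+c+O(e^{-8/\lambda}),\qquad \lambda\nu=\ln\frac1{\alpha|w'|}+O(1). \tag{10}$$
*Over these iterates,*
$$\lambda\sum h=\zeta(1-m_T)+\zeta'm_T+o(1). \tag{11}$$
*In either case all partial sums $\lambda\sum h$ are $O(1)$.*

*Proof.* Choose $m$ with $t+m\lambda\in[T,T+\lambda)$. After $m$ iterates the point is $\zeta\Phi^s(t',H')$, with $t'=t+m\lambda+a$ and $H'=H+b$. Equations (6)–(8) give (9), because $6\pi-\pi^2>8$.

The orbit now follows (3). If $H'=0$, it lies on the stable axis. Otherwise, since $\mathcal C$ is odd, after $j$ more iterates it is at
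$$\zeta\operatorname{sgn}(I')\,\Phi^u(t'',H'),\qquad t''=t'+j\lambda+\frac{\ln|I'|}{\Omega(I')} .$$
Exactly one $j$ puts $t''$ in $[-T,-T+\lambda)$. As $H'=O(LE)$, we have $\ln|I'|/\Omega(I')=\ln|H'|+O(L^2E)$. This gives (10), with $c=L(a_0(0)+\ln\alpha)$ and a phase error $O(L^3E)=O(e^{-8/\lambda})$.

By (5), the first $m$ iterates contribute $\zeta\int_{-T}^Th(\Gamma)\,dt+o(1)$ to (11). For the others, write
$$h(\mathcal C(u,v))=h(\mathcal C(u,0))+h(\mathcal C(0,v))+O(|uv|). \tag{12}$$
The last term contributes $O(\lambda\nu|I'|)=o(1)$. The first two terms are $O(|u|)$ and $O(|v|)$, and are summed along geometric progressions with ratios $e^{\pm\lambda\Omega(I')}$. By (4) and dominated convergence, they contribute $\zeta'm_T+o(1)$ and $\zeta\int_T^\infty h(\Gamma)\,dt+o(1)$. The same bounds control the partial sums. ∎

### C. The whisker map and the random walk

Dropping the errors in (9) and (10) gives the whisker map
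$$w^*_{k+1}=w^*_k+\sin\theta^*_k,\qquad \theta^*_{k+1}=\theta^*_k+L\ln|w^*_{k+1}|+c\pmod{2\pi}. \tag{13}$$

We shall use the bounds
$$\Pr(|R_k|\le d)\le C\sqrt d\quad(k=1,2),\qquad \Pr(|R_k|\le d)\le Cd/\sqrt k\quad(k\ge3). \tag{14}$$
The first holds because $\sin U$ falls in any interval of length $2d$ with probability $O(\sqrt d)$. The second follows by Fourier inversion: the characteristic function of $\sin U$ is the Bessel function $J_0$, and $\int|J_0|^k=O(k^{-1/2})$ for $k\ge3$.

**Lemma 2.** *Let $w_0^*=0$ and let $\theta_0^*$ be uniform. The orbit of (13) can be coupled with $(R_k)$ so that, with probability at least $1-CnL^{-2/5}$,*
$$\operatorname{sgn}w_k^*=\operatorname{sgn}R_k,\qquad L^{-1}\le|w_k^*|\le L^{1/5}\qquad(1\le k\le n).$$
*The constant $C$ does not depend on $c$, $n$ or $L$.*

*Proof.* Put $W=L^{1/5}$ and $\eta=L^{-2/5}$, so that $W/L=\eta^2$ and $W^{-2}=\eta$. We may assume that $L$ is large and $n\eta\le1$. Call a graph $w=g(\theta)$ over $[0,2\pi]$ *flat* if $|g'|\le2\eta^2$ and $|g''|\le1$.

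*One step.* Take a flat graph with $|g|\le W-1$. Its image is the curve $(\varphi(\theta),\psi(\theta))$, where
$$\psi=g+\sin\theta,\qquad\varphi=\theta+L\ln|\psi|+c .$$
Let $\mathcal D=\{|\cos\theta|\ge4\eta,\ |\psi|\ge1/L\}$. Where $|\cos\theta|\ge4\eta$, we have $|\psi'|\ge\frac12|\cos\theta|\ge2\eta$. Hence $\mathcal D$ has at most six components, and its complement has length $O(\eta+1/(L\eta))=O(\eta)$.

On $\mathcal D$ put $\rho=\psi/(L\psi')$. Since $|\psi|\le W$ and $|\psi''|\le2$,
$$|\rho|\le\frac\eta2,\qquad |\rho'|=\left|\frac1L-\frac{\psi\psi''}{L\psi'^2}\right|\le\frac{9\eta^2}{\cos^2\theta}<1 .$$
As $1/\varphi'=\rho/(1+\rho)$, we obtain
$$\left|\frac1{\varphi'}\right|\le\eta,\qquad \left|\Big(\frac1{\varphi'}\Big)'\right|\le\frac{36\eta^2}{\cos^2\theta},\qquad \frac{\psi'}{\varphi'}=\frac{\psi}{L(1+\rho)} . \tag{15}$$

Cut $\mathcal D$ at the points where $\varphi\in2\pi\mathbb Z$. Call a piece a *cell* if $\varphi$ varies by a full $2\pi$ on it. At most twelve pieces are not cells, and each has length at most $2\pi\eta$. Thus the cells cover all but $O(\eta)$ of the circle.

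The image of a cell is again a flat graph. Its slope, the last expression in (15), has modulus at most $2\eta^2$. The $\theta$-derivative of that slope has modulus at most $4/L+4\eta^2\le1$, and $|1/\varphi'|\le1$.

The map $\varphi$ carries Lebesgue measure on a cell $\Delta$ to a measure on the circle with density $|1/\varphi'|$. This density differs from its mean by at most $\int_\Delta|(1/\varphi')'|\,d\theta$. Summing over the cells gives at most
$$36\eta^2\int_{|\cos\theta|\ge4\eta}\frac{d\theta}{\cos^2\theta}=O(\eta).$$
So, for uniform $\theta$, the pair (cell of $\theta$, $\varphi(\theta)$ mod $2\pi$) is within total variation distance $O(\eta)$ of the pair (cell of $\theta$, an independent uniform angle).

*Iteration.* Start from $g_0=0$. Let $\Delta_k$ be the cell of $g_k$ that contains $\theta_k^*$, and let $g_{k+1}$ be its image. Send the process to an absorbing failure state if there is no such cell or if $\sup|g_k|>W-1$. Until failure, $w_k^*=g_k(\theta_k^*)$, and $1/L\le|w_k^*|\le W$ for $k\ge1$.

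Define $\tilde\Delta_k$ and $\tilde g_k$ by the same rule, with the independent angles $U_k$ in place of $\theta_k^*$. Applying a common map to two laws does not increase their total variation distance. By induction, the one-step estimate therefore shows that the laws of
$$(\Delta_0,\dots,\Delta_{k-1},\theta_k^*)\quad\text{and}\quad(\tilde\Delta_0,\dots,\tilde\Delta_{k-1},U_k)$$
are within $Ck\eta$, the angle being discarded after failure. We can thus couple the two processes so that their first $n$ cells agree with probability $1-O(n\eta)$.

The graph $\tilde g_{k+1}$ takes the value $\tilde g_k(U_k)+\sin U_k$, and oscillates by at most $4\pi\eta^2$. Hence, until failure,
$$\sup|\tilde g_k-R_k|\le4\pi k\eta^2\le d:=4\pi n\eta^2\le1 .$$
By Kolmogorov's maximal inequality, the probability of failure is at most
$$Cn\eta+\Pr\Big(\max_{k\le n}|R_k|>W-2\Big)\le Cn\eta+\frac n{2(W-2)^2}=O(n\eta).$$

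If the cells agree and there is no failure, the signs agree unless $|R_k|\le d$ for some $1\le k\le n$. By (14), this has probability $O(\sqrt d+d\sqrt n)=O(n\eta)$. ∎

### D. Orbits starting in the square

Let $j_0<j_1<\cdots$ be the iterates at which the orbit is at a gate point, and let $(\zeta_k,\theta_k,w_k)$ be its coordinates there.

**Proposition 3.** *For $1\le n\le L^{2/5}$, the orbit can be coupled with $(\chi_k)$ so that, with probability at least $1-Cn\lambda^{2/5}$,*
$$\zeta_k=\chi_k,\qquad \tau(j_k)=k+O\big((k+1)\lambda\ln L\big)\qquad(0\le k\le n).$$

*Proof.* Put $Z=(y_0-e^{-\lambda}x_0)/\delta$. In normal form coordinates the initial point is
$$u_0=\kappa\delta Z+O(\delta^2\lambda^{-4}),\qquad v_0=O(\delta\lambda^{-2}),$$
for a constant $\kappa$ with $1\le\kappa\le C\lambda^{-2}$. Since $\delta^2\le e^{-10/\lambda}$ and $10-\pi^2>1/10$, (8) gives
$$|w_0|\le e^{-1/(10\lambda)}. \tag{16}$$

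Outside the event $|Z|<\lambda$, which has probability at most $2\lambda$, iteration of (3) gives
$$\zeta_0=\operatorname{sgn}Z,\qquad\lambda j_0=\ln(1/\delta)+O(\ln L),\qquad\theta_0=\theta_0^*+O(e^{-1/\lambda}),$$
where $\theta_0^*=L\ln(\kappa\delta|Z|)+\theta_*$.

The density of $Z$ is supported in $[-1,1]$, and is uniformly bounded and uniformly Lipschitz. On each event $\pm Z>0$, the density of $\ln|Z|$ therefore has uniformly bounded variation. Its reduction modulo $\lambda$ is then uniform up to $O(\lambda)$ in total variation. Also $\Pr(Z>0)=\frac12+O(\lambda)$. So $(\operatorname{sgn}Z,\theta_0^*)$ is within $O(\lambda)$ of a fair sign and an independent uniform angle. At this extra cost in probability, we may set $\chi_0=\zeta_0$ and apply Lemma 2 to the orbit of $(\theta_0^*,0)$.

On the event of Lemma 2, let $d_k=|w_k-w_k^*|+\operatorname{dist}(\theta_k,\theta_k^*)$. Suppose $d_k\le1/(4L)$. Then (9) gives $|w_{k+1}-w_{k+1}^*|\le1/(2L)$. These two numbers thus have the same sign and modulus at least $1/(2L)$, and (10) gives
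$$d_{k+1}\le CL^2\,(d_k+e^{-8/\lambda}).$$
Starting from (16), we get by induction
$$d_k\le\exp\Big(CL^{2/5}\ln L-\frac1{10\lambda}\Big)<\frac1{4L}\qquad(k\le n).$$

Hence $\operatorname{sgn}w_k=\operatorname{sgn}R_k$ for $1\le k\le n$, so $\zeta_k=\chi_k$. Moreover $\ln|w_k|=O(\ln L)$ for these $k$. By (8) and (10), each loop then advances $\tau$ by $1+O(\lambda\ln L)$. ∎

## IV. Statistics of the sums

### A. The limit law

The sign $\chi_k$ is constant while $R_k>0$ and alternates while $R_k<0$. Its values on different positive excursions are not independent, since they are linked by the parity of the time spent below zero. The next proof removes this dependence by exchanging neighboring steps.

**Lemma 4.** *As $n\to\infty$, $M_n/n$ converges in distribution to a variable $X$ such that $2X$ has density (2). In particular $\langle X\rangle=0$ and $\langle X^2\rangle=1/4$.*

*Proof.* Put $Y_j=\chi_{2j}\mathbf 1\{R_{2j}>0\}$ and $m=\lfloor n/2\rfloor$. If $|R_{2j}|>1$, then $\chi_{2j}+\chi_{2j+1}=2Y_j$. By (14), the mean number of other indices $j<m$ is $O(\sqrt n)$. It therefore suffices to find the limiting moments of the bounded variable $m^{-1}\sum_{j<m}Y_j$. Its odd moments vanish by the symmetry $\chi_0\mapsto-\chi_0$.

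Call $j$ *pivotal* if $R_{2j}+\sin U_{2j}$ and $R_{2j}+\sin U_{2j+1}$ have opposite signs. Let $\mathcal G$ be the $\sigma$-field generated by the unordered pairs $\{U_{2j},U_{2j+1}\}$. It determines every $R_{2j}$ and the set of pivotal indices. Given $\mathcal G$, the orders within the pairs are independent and fair. Hence the factors $\chi_{2j+2}/\chi_{2j}$ are conditionally independent, and each pivotal factor is a fair sign.

If $|R_{2j}|<1/2$, then $j$ is pivotal with probability at least $2/9$, given the past. The walk $(R_{2j})$ is recurrent and nonlattice, so it visits every interval infinitely often. Applying this to finitely many intervals of length $1/4$ shows that the waiting time for a pivotal index is tight, uniformly over starting points in $[-1,1]$.

Fix $0<t<t'$, and put $i=\lfloor mt\rfloor$, $i'=\lfloor mt'\rfloor$. We claim that
$$\langle Y_iY_{i'}\mid\mathcal G\rangle-\mathbf 1\{R_{2j}>1\text{ for all }i\le j\le i'\}\to0\quad\text{in probability}. \tag{17}$$
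If the indicator is $1$, both terms are $1$. If $R_{2i}\le0$, both are $0$. In the remaining case there is a first $j_*\in[i,i']$ with $R_{2j_*}\le1$, and then $|R_{2j_*}|\le1$. For fixed $r$, (14) shows that this case occurs with $j_*>i'-r$ with probability $O(r/\sqrt m)$. By the strong Markov property and tightness, the probability that $[j_*,j_*+r)$ contains no pivotal index tends to $0$ as $r\to\infty$, uniformly in $m$. A pivotal index in $[i,i')$ makes the conditional mean vanish. This proves (17).

Now let $B$ be Brownian motion, and let $0<t_1<\dots<t_{2l}<1$. Conditional independence, (17) and Donsker's theorem give
$$\Big\langle\prod_{k=1}^{2l}Y_{\lfloor mt_k\rfloor}\Big\rangle\to\Pr\big(B>0\text{ on }[t_1,t_2]\cup\dots\cup[t_{2l-1},t_{2l}]\big).$$
Define $Y(t)$ to be $0$ where $B\le0$, and an independent fair sign on each positive excursion of $B$. The right side equals $\langle\prod_k Y(t_k)\rangle$. Integrating over the $t_k$ shows that all moments converge to those of $X=\int_0^1Y(t)\,dt$.

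The variable $X$ is the difference of the times spent on the first two rays by Walsh's Brownian motion on three rays with weights $\pi_1=\pi_2=\frac14$, $\pi_3=\frac12$. By [14, Theorem 1], the occupation times up to time $1$ are jointly distributed as $\pi_i^2\Lambda_i/\sum_j\pi_j^2\Lambda_j$, where the $\Lambda_i$ are independent positive stable variables of index $1/2$. Thus
$$X\overset{d}{=}\frac{\Lambda_1-\Lambda_2}{\Lambda_1+\Lambda_2+4\Lambda_3}.$$

For $0\le x<1$, the inequality $X\le x$ reads $(1-x)\Lambda_1\le(1+x)\Lambda_2+4x\Lambda_3$. By stability, its right side has the law of $(\sqrt{1+x}+2\sqrt x)^2\Lambda_2$. Each $\Lambda_i$ is distributed as the inverse square of a Gaussian variable, so $\Lambda_1/\Lambda_2$ is the square of a standard Cauchy variable. Therefore
$$\Pr(X\le x)=\frac2\pi\arctan\frac{\sqrt{1+x}+2\sqrt x}{\sqrt{1-x}},$$
whose derivative is
$$\frac1\pi\left[\frac1{\sqrt{x(1-x)}}-\frac1{\sqrt{1-x^2}}\right].$$
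By symmetry $2X$ has density (2), and $\langle X^2\rangle=2(\frac38-\frac14)=\frac14$. ∎

### B. Proof of the Theorem

We first bound the sums for *every* point of the square, so that exceptional orbits cannot affect the variance.

By (12), the initial escape contributes $\zeta_0m_T+o(1)$ to $S_N/A$, with bounded partial sums. If $u_0=0$, the orbit never escapes and the sum stays bounded. Since $|u_0|\le C\delta\lambda^{-2}$, we always have $\tau(j_0)\ge-o(1)$.

By (9) and (16), $|w_k|\le2k+1$ as long as $2k+1\le L$. By (8) and (10), each such loop advances $\tau$ by at least $1/2$. Since $\tau=o(L)$, at most $2\tau+2$ gates are visited by iterate $N$. Lemma 1 now gives
$$|S_N|\le C(\tau+1)\quad\text{for every initial point}. \tag{18}$$

Adding the contributions (11), we also have
$$S_{j_k}/A=\sum_{l<k}\zeta_l+\zeta_km_T+(k+1)\,o(1). \tag{19}$$

(a) On the event of Proposition 3, the iterate $N$ lies between $j_{n-1}$ and $j_n$, at a distance of order $\lambda^{-2}$ from both. Its coordinates $u$ and $v$ therefore tend to $0$. In (12), the sum along the stable axis is then complete up to $o(1)$, and the sum along the unstable axis is still $o(1)$. Hence $S_N/A=M_n+o(1)$ with probability tending to $1$.

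(b) Apply Proposition 3 with $n=\lceil\tau\rceil+1$. With probability tending to $1$, the number of gates visited by iterate $N$ is $n+O(1)$. Then (19) and the bound on partial sums give $S_N/A=M_n+o(n)$. By Lemma 4, $S_N/(A\tau)\to X$ in distribution.

In both cases (18) gives convergence of all moments. In case (b) this yields $\langle S_N\rangle=o(\tau)$ and $\sigma_N\sim A\tau/2$, so $s_N\to2X$ with all moments. ∎

### C. Proof of the Corollary

For $0\le s\le2$, the upper tail of (2) is
$$Q(s)=\frac2\pi\arccos\sqrt{\frac s2}-\frac1\pi\arccos\frac s2 .$$
Thus $Q(1.6)=0.09033\ldots$, $Q(1.8)=0.06126\ldots$ and $Q(2)=0$, which gives
$$2Q(1.8)-Q(1.6)-Q(2)>0.0321 .$$
If a density is nonincreasing on $s>0$, its tail is convex there, and the same combination is at most $0$. The two tails must then differ by more than $0.0321/4>0.008$ at one of the three points. Since the tail of $s_N$ converges to $Q$ at these points, the claim follows. ∎

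## V. Conclusions

The numerical study [1] proposed that thin, weakly chaotic layers carry long-lived non-Gaussian QSS. We have proved that such a state exists for the McMillan and standard maps as $\lambda\to0$, and have found both its law and the distributions that precede it. The law (2) has no adjustable parameter and is the same for both maps. The standard deviation of the sums grows linearly in time, in contrast with the square-root growth of the CLT.

This QSS is not a $q$-Gaussian, and its shape reflects the phase space. The singular peak at $s=0$ comes from orbits that spend almost all their time alternating between the loops, whose contributions cancel. The peaks at $s=\pm2$ come from orbits that spend almost all their time on one loop. The long correlations are produced by the excursions of the energy alone, with no trapping near islands or cantori.

The theorem is asymptotic in $\lambda$ and covers $\tau=o(\lambda^{-2/5})$. It does not decide what happens in the particular simulations of [1], where $\lambda$ lies between about $1.1$ and $1.6$ and the orbits have time to reach the border of the layer. Chirikov's estimate of the layer width [8] is $|w|\sim L$, which suggests that (2) persists while $\tau\ll\lambda^{-2}$. We have not proved this, nor anything about the exponential and Gaussian stages that [1] reports at later times.
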